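\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}

\subjclass[2010]{05A16, 11B25}

\begin{document}
\title[Consistent Arithmetic Progressions]{Pairwise Consistent Arithmetic
Progressions of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two $k$-element subsets of $\{1,\dots,n\}$ are consistent if both index
arithmetic progressions in some increasing sequence $x_1<\cdots<x_n$. For
$k=3$, Liu and Stanley counted the pairwise consistent collections and those
of maximum size. We study both numbers for every $k$. The first is
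$2^{\Theta(n^2/k)}$, uniformly for $n\ge 2k$. The second is $2^{n^{2-o(1)}}$
if and only if $k\le 6$. For $k\ge7$, every collection of maximum size
consists of the ordinary progressions, except within distance $n^{1-\delta}$
of the two ends.
\end{abstract}

\maketitle

\section{Introduction}

The problem studied here goes back to Noam Elkies, who met it while solving a
puzzle of Ron Graham on three-term progressions (see \cite{LS}). Let $k\ge3$
and $[n]=\{1,\dots,n\}$. Two $k$-element subsets $A,A'$ of $[n]$ are
\emph{consistent} if there are integers $x_1<\cdots<x_n$ such that
$(x_i)_{i\in A}$ and $(x_i)_{i\in A'}$ are both arithmetic progressions. A
subset of $\binom{[n]}{k}$ is \emph{valid} if its members are pairwise
consistent. Write $f_k(n)$ for the number of valid subsets, $\sigma_k(n)$ for
their largest size, and $g_k(n)$ for the number of that size. For example,
the only consistent pair of distinct sets in $\binom{[5]}{4}$ is
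$\{1234,2345\}$, so $f_4(5)=7$, $\sigma_4(5)=2$ and $g_4(5)=1$.

Liu and Stanley \cite{LS} proved Elkies' conjectures that
$f_3(n)=2^{\binom{n-1}{2}}$ and
\[ g_3(2m)=2^{(m-1)(m-2)}(2^m-1),\qquad g_3(2m+1)=2^{m(m-1)}. \]
Their proof rests on the observation of desJardins and Propp that valid sets
of triples are the antichains of a poset.

For longer progressions, the closest work we know is that of \'Abrego,
Fern\'andez-Merchant, Katz and Kolesnikov \cite{AFKK}. It concerns
progressions that all lie in \emph{one} sequence. Call a subset of $[n]$
\emph{ordinary} if it is itself an arithmetic progression. They showed that
no sequence of length $n$ has more $k$-term progressions than $[n]$, and that
for $k\ge4$ at most three sequences, up to affine maps, have as many. Their
counting argument needs only pairwise consistency, and gives
\begin{equation}\label{eq:sigma}
 \sigma_k(n)=\sum_{d\ge1}\max\{n-(k-1)d,\,0\}.
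\end{equation}
We know of no earlier results on $f_k(n)$ or $g_k(n)$ for $k\ge4$.

In Theorem~\ref{thm:f} we show that, with absolute constants,
\begin{equation}\label{eq:f}
 \log f_k(n)\asymp n^2/k\qquad(k\ge3,\ n\ge2k).
\end{equation}
Our main result is that $g_k(n)$ has a threshold at length seven. There is an
absolute constant $\delta>0$ such that, for fixed $k$ and large $n$,
\begin{equation}\label{eq:g}
\begin{array}{rcll}
 n^2 \ll & \log g_k(n) & \ll n^2, & \quad k=4,\\[.3em]
 n^2/\log n \ll & \log g_k(n) & \ll n^2, & \quad k=5,6,\\[.3em]
 n \ll & \log g_k(n) & \ll n^{2-\delta}, & \quad k\ge7.
\end{array}
\end{equation}
This combines Proposition~\ref{prop:exp} with Theorems~\ref{thm:f},
\ref{thm:four}, \ref{thm:six} and~\ref{thm:seven}. Thus the exponent $2$ in
the Liu--Stanley formula for $\log g_3(n)$ persists exactly for $k\le6$.
Theorem~\ref{thm:seven} also describes the valid subsets of maximum size for
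$k\ge7$. Unlike \cite{LS}, we obtain no exact formulas for $f_k$ or $g_k$. We
leave open the factor $\log n$ for $k=5,6$ and the true exponent for $k\ge7$.

Here is the idea. Overlapping members of a valid subset link up into long
trajectories. In a valid subset of maximum size, every second term of a
trajectory forms a trajectory if $k\ge5$, and so does every third term if
$k\ge7$. Suppose that trajectories with step $\ell$ leave some region with
step $\phi(\ell)$. The relation $\phi(2\ell)=2\phi(\ell)$ has nonlinear
increasing solutions, and Section~\ref{sec:six} uses one to build many valid
subsets. The further relation $\phi(3\ell)=3\phi(\ell)$ forces $\phi$ to be
nearly linear, which leads to the rigidity proved in
Section~\ref{sec:seven}. That step is a finite version of the principle
behind Erd\H os' theorem that a monotone additive function is a multiple of
the logarithm \cite{Er}. Our comparisons of trajectories are analogues of the
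crossing lemma of Aubry--Mather theory \cite{AL}.

\section{The number of valid subsets}

We write a $k$-element set as $A=(a_0<\cdots<a_{k-1})$.

\begin{note}\label{note:sign}
The sets $A,A'$ are consistent if and only if there are real numbers
$\lambda>0$ and $\gamma$ with
\[ \sgn(a_s-a'_t)=\sgn(\lambda s+\gamma-t)\qquad(0\le s,t<k). \]
Indeed, such a system has a rational solution if it has a real one. We then
put $x_{a_s}=\lambda s+\gamma$ and $x_{a'_t}=t$, fill in the other terms, and
clear denominators. The converse is clear.
\end{note}

Given a valid $\cS$, let $T$ be the set of all triples
$(a_{s-p},a_s,a_{s+p})$ with $A\in\cS$ and $p\ge1$. The expression
$x_u-2x_v+x_w$ increases with $u$ and $w$ and decreases with $v$. Hence, as
in desJardins' criterion, distinct triples $(u,v,w),(u',v',w')\in T$ satisfy
\begin{equation}\label{eq:mono}
 u'\le u\ \text{ and }\ v\le v'\quad\Longrightarrow\quad w<w'.
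\end{equation}
For $(u,v,w)\in T$ put $\rho_v(u)=w$ and $\rho_v(w)=u$. By \eqref{eq:mono},
$\rho_v$ is a well-defined, order-reversing partial involution. A
\emph{chain} is an increasing sequence in which any three consecutive terms
form a triple of $T$. Members of $\cS$ are chains. Two consecutive terms of a
chain determine the terms before and after them.

Divide $[n]$ into consecutive intervals $B_1,\dots,B_{k-1}$, whose sizes are
weakly decreasing and differ by at most one. Put
$b_j=\#B_1+\cdots+\#B_j$. Following \cite{AFKK}, we say that an increasing
sequence $(a_i)$ has \emph{echelon} $j$ if $a_{j-1},a_j\in B_j$. If
$a_p\le b_p$ with $p\ge1$, then the least $j\ge1$ with $a_j\le b_j$ is an
echelon, and $j\le p$.

\begin{prop}[after \cite{AFKK}]\label{prop:sigma}
Formula \eqref{eq:sigma} holds. For every valid $\cS$, there are at most
$\sigma_k(n)=\sum_j\binom{\#B_j}{2}$ chains with $k$ terms.
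\end{prop}

\begin{proof}
Such a chain has an echelon $j$, and is determined by $j$ and the pair
$a_{j-1},a_j\in B_j$. So there are at most
\[ \sum_j\binom{\#B_j}{2}=\sum_{d\ge1}\sum_j\max\{\#B_j-d,0\}
   =\sum_{d\ge1}\max\{n-(k-1)d,0\} \]
of them. The ordinary $k$-sets form a valid subset of this size.
\end{proof}

\begin{thm}\label{thm:f}
There is an absolute constant $C$ such that for $k\ge3$ and $n\ge2k$,
\[ \frac{n^2}{4(k-1)}\le\sigma_k(n)\le\log_2f_k(n)\le\frac{Cn^2}{k}. \]
\end{thm}

\begin{proof}
Put $h=n/(k-1)$. By convexity $\sigma_k(n)\ge n(h-1)/2\ge nh/4$. Subsets of a
valid subset are valid, which gives the second inequality.

Let $T_1\subseteq T$ consist of the triples of consecutive terms of members
of $\cS$. By Proposition~\ref{prop:sigma}, at most $2^{\sigma_k(n)}$ valid
subsets have a given $T_1$, and $\sigma_k(n)\le nh$. Since $\rho_v$ reverses
order, $T_1$ is determined by the two sets $\{(u,v)\}$ and $\{(v,w)\}$, where
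$(u,v,w)$ runs over $T_1$. Both lie in the set $E$ of pairs of consecutive
terms of members. Call $v-u$ the \emph{gap} of $(u,v)$.

The map $(u,v)\mapsto(v,\rho_v(u))$ arranges $E$ into disjoint paths, and
each member covers a subpath with $k-1$ pairs. A minimal $\cS_0\subseteq\cS$
covering $E$ therefore covers no pair three times. Each member has at least
$(k-1)/2$ gaps of size at most $2h$, and $[n]$ has at most $2hn$ such pairs.
Hence $\#\cS_0\le8h^2$. A member has fewer than $n/2^ih$ gaps exceeding
$2^ih$. So for $i\ge1$ the set $E$ contains at most $2^{3-i}hn$ of the at
most $2^{i+1}hn$ pairs with gap in $(2^ih,2^{i+1}h]$.

Now use $\sum_{r\le R}\binom Mr\le(eM/R)^R$. The logarithm of the number of
sets of pairs obeying these bounds is at most
\[ 2hn+\sum_{i\ge1}2^{3-i}hn\log(e\,4^{i-1})=O(hn). \qedhere \]
\end{proof}

\section{Valid subsets of maximum size}

From now on $k$ is fixed and $n$ is large. Implied constants may depend on
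$k$. We call a valid subset \emph{maximum} if it has $\sigma_k(n)$ members.

\begin{prop}\label{prop:exp}
For every $k\ge3$ we have $\log g_k(n)\gg n$.
\end{prop}

\begin{proof}
Put $m=n/(k-1)$ and choose any set of multiples $d$ of $k!$ in $(0.6m,0.9m)$.
Start with the ordinary $k$-sets. For each chosen $d$, replace
$(1,d,2d-1,\dots)$ by $A_d=(1,d,2d,\dots,(k-1)d)$. The sequence
$0,2,3,\dots,n$ shows that the $A_d$ are consistent with each other and with
the ordinary sets avoiding $1$.

Let $(1,1+d',\dots)$ be an ordinary set that was kept, and let $1\le s,t<k$.
If $sd-td'=1$, then $t=1$ because $t\mid d$. Next $s=1$ because $d'<m$, and
this ordinary set was not kept. So $sd-(1+td')$ is positive when $sd>td'$,
and negative otherwise. Note~\ref{note:sign} applies with $\gamma=0$ and
$\lambda$ slightly less than $d/d'$.
\end{proof}

In the rest of this section $\cS$ is maximum.

\begin{lem}\label{lem:max}
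\emph{(a)} Every pair in $B_j$ is the pair $(a_{j-1},a_j)$ of a member.

\emph{(b)} A chain $a_0<\cdots<a_p$ with $1\le p<k$ and $a_p\le b_p$ is the
beginning of a member, and that member has $a_i\le b_i$ for all $i\ge p$. In
particular, every chain with $k$ terms is a member.

\emph{(c)} If $(u,v,w)\in T$ and $v\in B_1$, then $w-v\ge v-u$. Moreover
$\rho_{b_1}(u)\in\{2b_1-u,\,2b_1-u+1\}$ for all $u<b_1$.
\end{lem}

\begin{proof}
Equality in Proposition~\ref{prop:sigma} gives (a), and shows that each
member has only one echelon. The chain in (b) has an echelon $j\le p$, so it
agrees with the member given by (a). If that member had $a_i>b_i$ with $i>j$,
then the first $i'>i$ with $a_{i'}\le b_{i'}$ would be a second echelon.

For $v\in B_1$, the order-reversing map $\rho_v$ is defined on all of
$[1,v-1]$. By (b) its values there are at most $b_2\le2b_1$. This gives (c).
\end{proof}

Call $v$ \emph{regular} if $(v-1,v,v+1)\in T$, and \emph{singular}
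otherwise. Since $\rho_v$ reverses order, $v$ is regular as soon as $\rho_v$
is defined at both $v-1$ and $v+1$.

\begin{lem}\label{lem:middle}
Every point of $B_2\cup\cdots\cup B_{k-2}$ is regular.
\end{lem}

\begin{proof}
If $v\in B_j$ with $2\le j\le k-2$, then $\rho_v$ is defined on
$B_j\setminus\{v\}$ by Lemma~\ref{lem:max}(a). It remains to treat $p=b_j$
and $p+1$, where $1\le j\le k-2$. Take members with $(a_{j-1},a_j)=(p-1,p)$
and $(a'_j,a'_{j+1})=(p+1,p+2)$. By \eqref{eq:mono}, either $a_{j+1}=p+1$ or
$a'_{j-1}=p$.

In the first case $p$ is regular. If also $j\le k-3$, then $a_{j+2}$ exists,
so $\rho_{p+1}$ is defined at $p$ and $p+2$, and $p+1$ is regular.
Symmetrically, in the second case $p+1$ is regular, and so is $p$ if $j\ge2$.
\end{proof}

\begin{lem}\label{lem:prop}
Let $k\ge5$, and suppose that every point of $[y,z]$ is regular. Then $\cS$
contains every ordinary $k$-set with difference $d$ that lies in
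$[y+\lceil\log_2d\rceil,\,z-\lceil\log_2d\rceil]$.
\end{lem}

\begin{proof}
For $d=1$ such a set $A$ is a chain, hence a member. Let $d\ge2$ and use
induction. Let $v$ be a term of $A$ other than the first and last, and let
$e\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$. The interval
$[a_0-1,a_{k-1}+1]$ has $(k-1)d+3\ge ke$ points, and it contains $v\pm2e$. So
it contains an ordinary $k$-set with difference $e$ through $v-2e$, $v$ and
$v+2e$. This set is a member by induction, whence $\rho_v(v-2e)=v+2e$.

As $\rho_v$ reverses order, $\rho_v(v\pm d)=v\mp d$ whenever the left side is
defined. Therefore $A$ equals the member with which it shares an echelon
pair.
\end{proof}

\section{Progressions of length at most six}\label{sec:six}

We first reduce consistency to a condition on three pairs of terms.

\begin{lem}\label{lem:three}
If $A,A'$ are inconsistent then, after possibly exchanging them, there are
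indices $s,t$ and positive integers $p,q,p',q'$ such that
\begin{equation}\label{eq:three}
 a_s\le a'_t,\quad a_{s+p}\ge a'_{t+q},\quad a_{s+p+p'}\le a'_{t+q+q'},
 \quad q/p\ge q'/p',
\end{equation}
and at least one of these four inequalities is strict.
\end{lem}

\begin{proof}
Note~\ref{note:sign} asks for a line of positive slope that passes above the
points $(s,t)$ with $a_s>a'_t$ and below those with $a_s<a'_t$. At a point
with $a_s=a'_t$ it must pass both weakly above and weakly below. Each
condition defines a half-plane of pairs $(\lambda,\gamma)$. Since $A$ and
$A'$ increase, any two of the conditions can be met with $\lambda>0$. By
Helly's theorem, three of them cannot be met by any line.

The three points then have distinct abscissas, and the middle condition is
opposite to the outer two. The middle point lies on the wrong side of the
chord through the outer points, or lies on that chord with some condition
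strict. If the line must pass above the middle point, this is
\eqref{eq:three}. Here $q'>0$ by the second and third inequalities, and then
$q>0$ by the fourth. The other case is the same with $A$ and $A'$ exchanged.
\end{proof}

\begin{defn}
A \emph{flow} on the integers $\ge u_0$ consists of integer-valued functions
$F$ and $D$ on the pairs $u_0\le u<v$, with $F(u,v)>v$, such that
\begin{gather}
 D(v,F(u,v))=D(u,v),\label{eq:F1}\\
 D(u,v)\le D(u,v+1),\qquad D(u,v)<D(u-1,v).\label{eq:F2}
\end{gather}
The \emph{orbit} of $(u,v)$ is the sequence $\tau$ with $\tau_0=u$,
$\tau_1=v$ and $\tau_{t+1}=F(\tau_{t-1},\tau_t)$. Its \emph{speed} is
$D(u,v)$. The flow is \emph{dyadic} if $(\tau_0,\tau_2,\tau_4,\dots)$ is an
orbit whenever $\tau$ is.
\end{defn}

\begin{lem}\label{lem:cross}
If two orbits satisfy $\tau_0\le\tau'_0$, $\tau_i\ge\tau'_i$ and
$\tau_j\le\tau'_j$, where $0<i<j$, then $\tau=\tau'$.
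\end{lem}

\begin{proof}
Some step of $\tau$ contains the corresponding step of $\tau'$, and some
later step of $\tau'$ contains that of $\tau$. By \eqref{eq:F1} and
\eqref{eq:F2} the speeds are equal. By the strict inequality in
\eqref{eq:F2}, a strict inequality between $\tau_t$ and $\tau'_t$ then
persists for all larger $t$. Hence $\tau_0=\tau'_0$ and $\tau_i=\tau'_i$, and
so also $\tau_1=\tau'_1$.
\end{proof}

\begin{prop}\label{prop:flow}
Take a flow, and suppose either that $k\le4$, or that $k\le6$ and the flow is
dyadic. Put $n'=u_0+n-1$ and $v^*(u)=u+\lfloor(n'-u)/(k-1)\rfloor$. Suppose
that the orbit of $(u,v^*(u))$ is an arithmetic progression whenever
$v^*(u)>u$. Then the first $k$ terms of the orbits of the pairs
$u<v\le v^*(u)$ form a maximum valid subset on the ground set $[u_0,n']$.
\end{prop}

\begin{proof}
There are as many of these sets as there are ordinary $k$-sets. By
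Lemma~\ref{lem:cross} the orbit of $(u,v)$ stays weakly below that of
$(u,v^*(u))$, so they all lie in $[u_0,n']$. Suppose that two of them satisfy
\eqref{eq:three} with a strict inequality. We use $a_i,a'_i$ for all terms of
their orbits. Note that $p+p'<k$ and $q+q'<k$.

If $k\le4$, the ratios $q/p$ and $q'/p'$ cannot both exceed $1$ or both be
less than $1$. If $k\le6$, they cannot lie in the same one of the intervals
$(0,\frac12)$, $(\frac12,1)$, $(1,2)$, $(2,\infty)$, since this would force
$p,p'\ge3$ or $q,q'\ge3$. So
\[ q/p\ge y/x\ge q'/p'\quad\text{for some }(x,y)\in\{(1,1),(1,2),(2,1)\}, \]
with $x=y=1$ if $k\le4$. Choose $x=1$ if possible.

Suppose that $x\mid p$. Put $i=p/x$. Put $i'=p'$ if $x=1$, and $i'=q'$
otherwise. Then $iy\le q$, $i'x\le p'$ and $i'y\ge q'$, so
\[ a_s\le a'_{t+q-iy},\qquad a_{s+p}\ge a'_{t+q},\qquad
   a_{s+p+i'x}\le a'_{t+q+i'y}. \]
By Lemma~\ref{lem:cross}, the orbits $(a_{s+rx})_{r\ge0}$ and
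$(a'_{t+q-iy+ry})_{r\ge0}$ coincide. This forces equality throughout
\eqref{eq:three}, a contradiction.

Otherwise $x=2$, $p$ is odd and $\frac12\le q/p<1$. As $p'\ge2$, the only
possibility is $s=0$ and $(p,q,p',q')=(3,2,2,1)$. If $a_1<a'_{t+1}$, then
$(a_1,a_3,a_5)$ and $(a'_{t+1},a'_{t+2},a'_{t+3})$ contradict
Lemma~\ref{lem:cross}. If $a_1\ge a'_{t+1}$, then $a_0\le a'_t$ and
$a_3<a'_{t+3}$ contradict it.
\end{proof}

\begin{thm}\label{thm:four}
We have $\log_2g_4(n)\ge\lfloor n/13\rfloor^2$.
\end{thm}

\begin{proof}
Put $c=\lfloor n/13\rfloor$ and $u_0=1$. Choose arbitrary bits
$\beta_{u,v}\in\{0,1\}$ for $u\le c$ and $2c<v\le3c$. Let
$F(u,v)=v+D(u,v)$, where
\[ D(u,v)=\begin{cases}
 v+c-2u+\beta_{u,v}, & u\le c,\ 2c<v\le3c,\\
 \max\{v-u,\,4c+1-2u\}, & u\le c,\ v>3c,\\
 v-u, & \text{otherwise.}\end{cases} \]
Condition \eqref{eq:F2} is immediate. Condition \eqref{eq:F1} is clear for
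$v>c$, and holds for $v\le c$ because then $F(u,v)<2c$. Since $v^*(u)\ge4c$,
the orbit of $(u,v^*(u))$ is an arithmetic progression. So
Proposition~\ref{prop:flow} applies, and different bits give different valid
subsets.
\end{proof}

\subsection*{A dyadic flow}

Now let $k\in\{5,6\}$ and $m=n/(k-1)$. Choose a multiple $Q$ of $8$ and an
integer $J$ with
\[ 16\log_2n\le Q\le40\log_2n,\qquad 0.93\le\frac{m}{2^JQ}\le0.95. \]
Put $c=\lfloor m/(100Q)\rfloor$ and $u_0=-c$. For $\ell\ge1$ define
\[ j(\ell)=\lceil\log_2\ell\rceil,\qquad
 \theta(\ell)=\frac Q2+\frac Q4\cdot\frac{\ell}{2^{j(\ell)}},\qquad
 \phi(\ell)=2^{j(\ell)}\theta(\ell). \]
Then $\phi$ is integer-valued and strictly increasing, with
$\theta(2\ell)=\theta(\ell)$ and $\phi(2\ell)=2\phi(\ell)$. An orbit that
reaches the origin with step $\ell$ will leave it with step $\phi(\ell)$.

Each $\theta(\ell)$ lies in the \emph{band} $[\frac58Q,\frac34Q]$. On the
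band put $r(\theta)=Q\theta/(4\theta-2Q)$, so that
$r(\theta(\ell))=\phi(\ell)/\ell$. This function falls from $\frac54Q$ to
$\frac34Q$, with derivative in $[-8,-2]$. Extend it continuously by constants
on both sides.

Fix $1\le a\le c$. The \emph{grid} of $a$ is $2^{-j(a)}\Z$. The points
$\theta(\ell)$ with $j(\ell)=j(a)$ are \emph{marked}. They are grid points,
spaced $Q/4$ grid steps apart, and the last is $\frac34Q$. The function $-ar$
increases by an amount in $(1,8]$ over each grid step in the band. Put
\[ \theta_a=\tfrac34Q+j(a)+a2^{-j(a)}. \]
This is a grid point, it increases strictly with $a$, and
$\theta_a\le\frac78Q$.

Choose bits $\beta_{a,z}$ at the grid points $z$ of the band, with
$\beta_{a,z}=0$ if $z$ is marked. Define a step function $Z_a$ whose value
between the grid point $z$ and the next grid point is
\[ \begin{cases}
 -\frac54Qa-9, & z<\frac58Q,\\[.2em]
 \min\{\lfloor-ar(z)\rfloor-\beta_{a,z},\ \lfloor-ar(z^*)\rfloor-9\},
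   & \frac58Q\le z<\frac34Q,\\[.2em]
 -\frac34Qa, & \frac34Q\le z<\theta_a,\\[.2em]
 -a, & z\ge\theta_a.\end{cases} \]
Here $z^*$ is the first marked point greater than $z$. Using one-sided
limits, let
\[ \Gamma_a=\{(\theta,\xi):\ \tfrac12Q<\theta\le Q,\ \xi\in\Z,\
   Z_a(\theta^-)\le\xi\le Z_a(\theta^+)\}. \]

\begin{lem}\label{lem:stair}
The function $Z_a$ is weakly increasing, and the following hold.

\emph{(a)} If $(\theta,\xi)\in\Gamma_a$ and $\theta<\theta_a$, then
$-10<\xi+ar(\theta)\le0$. If $\theta$ is marked, then every integer $\xi$
satisfying these inequalities has $(\theta,\xi)\in\Gamma_a$.

\emph{(b)} $Z_{a+1}(\theta^+)<Z_a(\theta^-)$ for all $\theta$, if $a<c$.

\emph{(c)} At least $aQ/16$ freely chosen bits $\beta_{a,z}$ can be recovered
from the values of $Z_a$ on the band.
\end{lem}

\begin{proof}
Over a grid step in the band, $\lfloor-ar\rfloor$ increases by at least $1$,
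and $-ar$ by at most $8$. This gives monotonicity and the first claim of (a).
At a marked point, $Z_a$ jumps from $\lfloor-ar\rfloor-9$ to
$\lfloor-ar\rfloor$, which gives the second.

For $\theta<\theta_{a+1}$, part (b) follows from
$Z_{a+1}(\theta^+)\le-(a+1)r(\theta)$ and $Z_a(\theta^-)>-ar(\theta)-10$. For
$\theta\ge\theta_{a+1}$ we have $Z_a(\theta^-)=-a$, while $Z_{a+1}\le-a-1$.

The band has $2^{j(a)}Q/8\ge aQ/8$ grid steps. For at least half of them, $z$
is unmarked and lies at least $9$ steps before $z^*$. For those $z$ the first
entry attains the minimum, which proves (c).
\end{proof}

For $i\ge j(a)$ let
$P_{a,i}=\{(d,\xi)\in\Z^2:(2^{-i}d,\xi)\in\Gamma_a\}$. This is a lattice path
from $(2^{i-1}Q+1,\,-\frac54Qa-9)$ to $(2^iQ,-a)$, and $d+\xi$ increases by
$1$ at each step. For $v\ge1$, define the \emph{level} of $(-a,v)$ to be the
integer $i$ with
\[ 2^{i-1}Q<v+Qa\le2^iQ. \]
Then $i\ge j(a)$, and exactly one point $(d,\xi)\in P_{a,i}$ has $d+\xi=v$.
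We set $D(-a,v)=d$. For $u\ge0$ we set $D(u,v)=v-u$. For $v\le0$ we set
$D(u,v)=\phi(v-u)$.

Next we define integers $\xi(\ell,a)$ for $\ell\ge1$ and $0\le a\le c$. For
odd $\ell$, put $\xi(\ell,0)=0$, and for $1\le a<\ell$ let $\xi(\ell,a)$ be
the largest $\xi$ with $(\theta(\ell),\xi)\in\Gamma_a$. Extend first in $a$
and then in $\ell$ by
\begin{equation}\label{eq:xi}
 \xi(\ell,a+\ell)=\xi(\ell,a)-\phi(\ell),\qquad \xi(2\ell,a)=\xi(\ell,a).
\end{equation}
Both identities then hold for all $\ell$, and always
$-10<\xi(\ell,a)+a\phi(\ell)/\ell\le0$. Moreover
\begin{equation}\label{eq:on}
 (\theta(\ell),\xi(\ell,a))\in\Gamma_a\qquad(1\le a\le c).
\end{equation}
If the odd part of $\ell$ exceeds $a$, this holds by construction. Otherwise
$\theta(\ell)$ is marked for $a$, and Lemma~\ref{lem:stair}(a) applies.

Finally, with $\ell=v-u$, put
\[ F(u,v)=\begin{cases}
 v+\ell, & v+\ell\le0,\\
 \phi(\ell)+\xi(\ell,-v), & v\le0<v+\ell,\\
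 v+D(u,v), & v>0.\end{cases} \]

\begin{prop}\label{prop:dyadic}
The functions $F$ and $D$ form a dyadic flow.
\end{prop}

\begin{proof}
For \eqref{eq:F1} it suffices to show the following: if $0\le a<\ell$ and
$w=\phi(\ell)+\xi(\ell,a)$, then $w>0$ and $D(-a,w)=\phi(\ell)$. This is
clear for $a=0$. For $a\ge1$ there is $\eta\in(-10,0]$ with
\[ w=(\ell-a)\frac{\phi(\ell)}{\ell}+\eta>0,\qquad
 w+Qa=\Bigl(1-\frac a\ell\Bigr)\phi(\ell)+\frac a\ell\,Q\ell+\eta. \]
With $i=j(\ell)\ge1$, both $\phi(\ell)$ and $Q\ell$ lie in
$[2^{i-1}Q+Q/4,\,2^iQ]$. So $(-a,w)$ has level $i$, and \eqref{eq:on} gives
$D(-a,w)=\phi(\ell)$.

We turn to \eqref{eq:F2}. On pairs with $v\le0$ it holds because $\phi$
increases strictly, and on pairs with $u\ge0$ it is trivial. On level $i$ we
have $2^{i-1}Q<D\le2^iQ$. So $D(-a,v)$ is weakly increasing for $v\ge1$, and
by Lemma~\ref{lem:stair}(b) it is strictly increasing in $a$. Also
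$D(-1,v)>v$ because $Z_1\le-1$. It remains to check that
$D(-a,1)\ge\phi(a)$. This is clear if the level of $(-a,1)$ exceeds $j(a)$.
Otherwise it holds because $(\phi(a),-\phi(a))\in P_{a,j(a)}$, by
\eqref{eq:xi} and \eqref{eq:on}.

Now we check that the flow is dyadic. For $u\le0$ and $\ell\ge1$, consider
the sequence whose $t$th term is $u+t\ell$ when this is at most $0$, and is
$\xi(\ell,-u)+t\phi(\ell)$ otherwise. By \eqref{eq:xi} and the first
paragraph it is an orbit, and every orbit with $\tau_1\le0$ has this form.
Its even-numbered terms form the sequence belonging to $u$ and $2\ell$.

If $(-a,v)$ has level $i$ and corresponds to $(d,\xi)\in P_{a,i}$, then its
orbit is $-a,v,v+d,v+2d,\dots$. Both $v+Qa$ and $d$ lie in
$(2^{i-1}Q,2^iQ]$, so $(-a,v+d)$ has level $i+1$. Since
$(2d,\xi)\in P_{a,i+1}$, we get $D(-a,v+d)=2d$, as required. Orbits with
$\tau_0\ge0$ are arithmetic progressions.
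\end{proof}

\begin{thm}\label{thm:six}
For $k=5$ and $k=6$ we have $\log g_k(n)\gg n^2/\log n$.
\end{thm}

\begin{proof}
For $1\le a\le c$, the number $d^*=v^*(-a)+a$ lies in $[0.99m,m]$, and
$Qa\le0.01m$. So $(-a,v^*(-a))$ has level $J$, and
$\theta_a<2^{-J}d^*<Q$. Hence $(d^*,-a)\in P_{a,J}$, and the orbit of
$(-a,v^*(-a))$ is an arithmetic progression. Proposition~\ref{prop:flow} now
gives a maximum valid subset.

Let $(d,\xi)\in P_{a,J}$ with $2^{-J}d$ in the band. Then $|\xi|\le0.02m$. So
$v=d+\xi$ satisfies $1\le v\le v^*(-a)$, and $(-a,v)$ has level $J$. Thus
$(-a,v,v+d,\dots)$ is a member, and the valid subset determines each $Z_a$ on
the band. By Lemma~\ref{lem:stair}(c),
\[ \log_2g_k(n)\ge\sum_{a=1}^c\frac{aQ}{16}\ge\frac{Qc^2}{32}
   \gg\frac{n^2}{\log n}. \qedhere \]
\end{proof}

\section{Progressions of length at least seven}\label{sec:seven}

In this section $k\ge7$ and $\cS$ is maximum. We show that all singular
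points lie near the two ends of $[n]$.

The \emph{trajectory} of a pair $(u,v)$ is the longest chain
$\tau=(\tau_0,\tau_1,\dots)$ that starts with $u,v$. It is \emph{long} if it
has at least $k$ terms. By Lemma~\ref{lem:max}(b), $\tau$ is long if
$\tau_p\le b_p$ for some $p\in\{1,2,3\}$, and any $k$ consecutive terms of a
long trajectory form a member. For $\tau_0\le y\le b_3$, let $X_\tau(y)$ be
the largest $t$ with $\tau_t\le y$.

\begin{lem}\label{lem:sub}
Let $\tau$ be long, let $s\in\{2,3\}$, and let $\omega$ be the trajectory of
$(\tau_0,\tau_s)$. If $\omega_{t-1}\le b_3$, then $\omega_t$ and $\tau_{st}$
exist and are equal. Hence $X_\omega(y)=\lfloor X_\tau(y)/s\rfloor$.
\end{lem}

\begin{proof}
If $\tau_i\le b_3$, then $\tau_{i+3}$ exists. For $i\le3$ this holds because
$\tau$ is long, and for $i>3$ because $\tau_{i-3},\dots,\tau_i$ begin a
member. Any seven consecutive terms of $\tau$ lie in a member, so
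$(\tau_{i-s},\tau_i,\tau_{i+s})\in T$ if also $i\ge s$. Now use induction on
$t$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $\tau,\tau'$ be long, with $\tau'_0\le\tau_0$ and $\tau_1\le\tau'_1$. If
$t\ge1$ and $\tau'_{t-1}\le b_3$, then $\tau_t$ exists and
$\tau_t\le\tau'_t$.
\end{lem}

\begin{proof}
For $t\le6$ this holds because the members that begin $\tau$ and $\tau'$ are
consistent. Let $t\ge7$ and use induction. We have
$\tau_6\le\tau'_6\le b_3$, so the trajectories of $(\tau_0,\tau_2)$ and
$(\tau'_0,\tau'_2)$ are long and satisfy the same hypothesis. Put
$r=\lceil t/2\rceil$. Induction and Lemma~\ref{lem:sub} give
$\tau_{2r-2}\le\tau'_{2r-2}$ and $\tau_{2r}\le\tau'_{2r}$. Then
$\tau_{2r-1}\le\tau'_{2r-1}$ by \eqref{eq:mono}.
\end{proof}

\subsection*{Few singular points}

We identify a pair $P=(u,v)$ with the interval $[u,v]$. Put
$N(P)=X_\tau(b_3)$, where $\tau$ is the trajectory of $P$, and put
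$F(P)=\rho_v(u)$. For $P\subseteq B_1$ we have $N(P)\ge3$. On such pairs $F$
is strictly increasing under inclusion, by \eqref{eq:mono}. Write $P\to P'$
if $\max P\le\min P'$ and $F(P)\ge F(P')$.

\begin{lem}\label{lem:N}
Let $P\subseteq B_1$ have trajectory $\tau$.

\emph{(a)} If $P\subseteq P'$, then $N(P)\ge N(P')$.

\emph{(b)} If $\tau_i\le b_1$, then $N(\tau_i,\tau_{i+1})\ge N(P)/3$.

\emph{(c)} If $P\to P'\subseteq B_1$, then $N(P')-2\ge2(N(P)-2)$.
\end{lem}

\begin{proof}
Part (a) is trivial if $N(P')<3$, and otherwise follows from
Lemma~\ref{lem:comp}.

For (b), let $x$ be the largest power of $2$ with $\tau_x\le b_1$, so that
$i<2x$. Repeated use of Lemma~\ref{lem:sub} gives
$\lfloor N(P)/x\rfloor=N(\tau_0,\tau_x)\ge3$. Hence
$N(\tau_i,\tau_{i+1})=N(P)-i\ge N(P)/3$.

For (c), let $\tau'$ be the trajectory of $P'$ and let $\omega$ be that of
$(\tau'_0,\tau'_2)$. We have $\tau_1\le\omega_0$ and $\omega_1\le\tau_2$. The
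members beginning $\tau$ and $\tau'$ are consistent, so
$\omega_t\le\tau_{t+1}$ for $1\le t\le3$. If $N(P)\ge4$, then $\omega$ and
$(\tau_1,\tau_2,\dots)$ are therefore long, and Lemma~\ref{lem:comp} extends
the inequality to $t=N(P)-1$. In all cases $X_\omega(b_3)\ge N(P)-1$. Thus
$N(P')\ge2N(P)-2$.
\end{proof}

\begin{lem}\label{lem:rev}
Let $I\subseteq B_1$ be an interval of length $M$. Suppose that on the pairs
in $I$, the values of $F$ lie among $R$ consecutive integers. If
$M\ge32R^{63/64}$, then $I$ contains pairs $P_0\to P_1\to\cdots\to P_6$.
\end{lem}

\begin{proof}
Translate so that $I=[0,M]$. The pairs $(0,v)$ show that $R\ge M$. Put
$\ell=\lfloor M^2/16R\rfloor\ge M^2/32R$. The interval $[M/2,M]$ contains
$\lfloor M/2\ell\rfloor\ge1+2R/M$ abutting intervals of length $\ell$. So two
adjacent ones $K=[y-\ell,y]$ and $K'=[y,y+\ell]$ satisfy
$F(K')\le F(K)+M/2$. Since $F$ increases strictly under inclusion,
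\[ F(0,y)\ge F(K)+y-\ell\ge F(K)+M/2\ge F(K'). \]
Thus $P_0=(0,y)$ satisfies $P_0\to P$ for every pair $P\subseteq K'$.

Repeat this inside $K'$. Since $\ell/32R\ge(M/32R)^2$, each of the first six
intervals obtained has length at least $32R(M/32R)^{64}\ge32$. So the step
can be made six times, and we take the last interval as $P_6$.
\end{proof}

\begin{prop}\label{prop:few}
Fix $0<\epsilon<1$. There is $q_0\ll n^{1-\epsilon/64}\log n$ such that
$(q_0,b_1)$ contains at most $4n^{2\epsilon}$ singular points.
\end{prop}

\begin{proof}
Write $N_q=N(q,q+1)$ for $q<b_1$. If $q<q'$, then $(q',q'+1)$ lies in a step
of the trajectory of $(q,q+1)$. So $N_{q'}\ge N_q/3$ by
Lemma~\ref{lem:N}(a,b). Let $q_0$ be the largest $q<b_1$ with
$N_q\le n^{1-\epsilon}$, or $q_0=0$ if there is none.

Cut $[1,q_0]$ into $O(\log n)$ intervals on which $\max_{q'\le q}N_{q'}$
varies by a factor less than $2$. Let $U$ be one of them and $y=\min U$. Then
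$N_y\le3n^{1-\epsilon}$, and $N_q\le6N_y$ for $q\in U$. Let $\tau$ be the
trajectory of $(y,y+1)$. For $\tau_i\in U$ put
$I_i=[\tau_i,\tau_{i+1}]\cap U$ and $R_i=\tau_{i+2}-\tau_i$.

A pair $P\subseteq I_i$ has $\tau_i<F(P)\le\tau_{i+2}$. It also has
$\max\{3,N_y/3\}\le N(P)\le6N_y$, and so $N_y/9\le N(P)-2\le6N_y$. Since
$2^6>54$, Lemmas~\ref{lem:N}(c) and~\ref{lem:rev} show that $I_i$ has length
less than $32R_i^{63/64}$. There are at most $N_y$ indices $i$, and
$\sum R_i\le2n$. By H\"older's inequality,
\[ \#U-1\le32(2n)^{63/64}N_y^{1/64}\ll n^{1-\epsilon/64}. \]
This proves the bound on $q_0$.

If $q\in B_1$ is singular, then $\rho_q(q+1)$ is undefined, so no chain
extends $(q,q+1)$ to the left. The trajectories of these pairs therefore have
no step in common. For $q_0<q<b_1$, each has at least $n^{1-\epsilon}/2$
steps of size at most $2n^\epsilon$. There are at most $2n^{1+\epsilon}$ such
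steps in all.
\end{proof}

\subsection*{Doubling and tripling}

We use one result from transcendence theory. By Baker's theorem on linear
forms in logarithms \cite[Thm.~3.1]{Ba}, there is a constant $C_0$ such that
\begin{equation}\label{eq:baker}
 \|q\log_23\|\ge(2q)^{-C_0}\qquad\text{for all integers }q\ge1,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer.

\begin{lem}\label{lem:walk}
There is an absolute constant $\kappa>0$ with the following property. Let
$X(1)\ge\cdots\ge X(L)\ge L$ be integers such that
$X(s\ell)=\lfloor X(\ell)/s\rfloor$ whenever $s\in\{2,3\}$ and $s\ell\le L$.
Then
\[ \ell X(\ell)=(1+O(L^{-\kappa}))X(1)\qquad(L/16\le\ell\le L/4). \]
\end{lem}

\begin{proof}
Let $\eta>0$ be small. Dirichlet's theorem gives $1\le q\le4/\eta$ with
$\|q\log_23\|\le\eta/4$. By \eqref{eq:baker}, the multiples of $q\log_23$
become $\eta/4$-dense modulo $1$ after $O(\eta^{-C_0})$ terms. So there is an
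absolute $C$ such that, for any $\ell,\ell^*\in[L/16,L/4]$, there are
integers $2\le a\le\eta^{-C}$ and $b$ with
\[ (1-2\eta)\ell^*\le3^a2^{-b}\ell\le(1-\eta)\ell^*. \]
Here $0<b=O(a)$. We may assume that $L$ is large. Take $\kappa=1/(C+2)$ and
$\eta=L^{-\kappa}$, so that $(a+b)/L=O(\eta^2)$.

Order the $a$ triplings and $b$ halvings by tripling whenever the current
value is at most $L/4$ and a tripling remains. All values then lie in
$[L/32,3L/4]$. Carry out the same moves on integers, starting at $\ell$ and
rounding each halving up. The values change by a factor $1+O(\eta^2)$, so we
finish at an integer $\ell'\in[(1-2\eta)\ell^*,\ell^*]$.

Put $h(i)=iX(i)$. We have $h(3i)\le h(i)$ and
$X(\lceil i/2\rceil)\le2X(i)+1$. So each move multiplies $h$ by at most
$1+O(1/L)$. Hence
\[ h(\ell^*)\le\ell^*X(\ell')\le(1+O(\eta))h(\ell). \]
The roles of $\ell$ and $\ell^*$ can be exchanged. Finally, if $\ell^*$ is a
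power of $2$, then $h(\ell^*)=(1+O(1/L))X(1)$.
\end{proof}

\begin{prop}\label{prop:reg}
Put $\gamma=\min\{\kappa/4,1/10\}$. If $[y,z]\subseteq B_1$ consists of
regular points and $z-y\ge n^{1-\gamma}$, then every point of $[y,b_1]$ is
regular.
\end{prop}

\begin{proof}
Put $L=\lfloor n^{1/3}\rfloor$, and take an integer $u$ with
$\frac14\le(u-y)/(z-y)\le\frac12$. For $\ell\le L$, let $\tau^\ell$ be the
trajectory of $(u,u+\ell)$, and write $X_\ell=X_{\tau^\ell}$. By
Lemma~\ref{lem:prop}, $\tau^\ell$ is an arithmetic progression as long as it
stays below $z-\log_2n$. By Lemmas~\ref{lem:sub} and~\ref{lem:comp}, the
function $\ell\mapsto X_\ell(w)$ therefore satisfies the hypotheses of
Lemma~\ref{lem:walk} for each $w\in[b_1,b_2]$.

Put $w=\rho_{b_1}(u)$. For every power $t$ of $2$ we claim that
\begin{equation}\label{eq:iff}
 t\le X_\ell(b_1)\quad\Longleftrightarrow\quad 2t\le X_\ell(w).
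\end{equation}
If either side holds, then $\tau^\ell_t\le b_1$ or $\tau^\ell_{2t}\le b_2$.
So the trajectories of $(u,\tau^\ell_i)$ for $i=1,2,4,\dots,t$ are all long,
and Lemma~\ref{lem:sub} gives $(u,\tau^\ell_t,\tau^\ell_{2t})\in T$.
Comparing this triple with $(u,b_1,w)$ by \eqref{eq:mono} proves
\eqref{eq:iff}.

Multiply the inequalities in \eqref{eq:iff} by $\ell$. The products $t\ell$
with $L/16\le\ell\le L/4$ approximate every real number at least $L$ to
within a factor $1+O(1/L)$. Hence Lemma~\ref{lem:walk} yields
\[ X_1(w)=2X_1(b_1)+O(nL^{-\kappa}). \]

Let $\tau$ be the trajectory of $(y,y+1)$. For each $u$, the trajectory
$\tau^1$ is a tail of $\tau$, and $X_1=X_\tau-(u-y)$. So
$X_\tau(\rho_{b_1}(u))+u$ is independent of $u$, up to an error
$O(nL^{-\kappa})=o(z-y)$. Let $u_1<u_2$ be the extreme values of $u$. Then
$\tau$ has $(1+o(1))(u_2-u_1)$ terms between $\rho_{b_1}(u_2)$ and
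$\rho_{b_1}(u_1)$. By Lemma~\ref{lem:max}(c), this subinterval of $B_2$ has
length at most $u_2-u_1+1$.

It follows that $\tau$ contains two consecutive integers of $B_2$. All points
of $B_2$ are regular, so going backwards we find that $\tau$ contains $b_1$
and $b_1+1$. By Lemma~\ref{lem:max}(c), the steps of $\tau$ up to this one
are weakly increasing. Hence they all equal $1$.
\end{proof}

\begin{thm}\label{thm:seven}
There is an absolute constant $\delta>0$ such that the following holds for
every $k\ge7$ and all sufficiently large $n$. Put
$\Delta=\lceil n^{1-\delta}\rceil$. In every maximum valid subset of
$\binom{[n]}{k}$, the members contained in $[\Delta+1,n-\Delta]$ are exactly
the ordinary $k$-sets in that interval. Moreover,
\[ \log_2g_k(n)\le2(k-1)n\Delta\ll n^{2-\delta}. \]
\end{thm}

\begin{proof}
Put $\epsilon=\gamma/4$ and $\delta=\epsilon/65$. By
Proposition~\ref{prop:few}, the interval $(q_0,q_0+n^{1-\epsilon}]$ contains
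an interval of regular points of length at least $n^{1-\gamma}$. By
Proposition~\ref{prop:reg} and Lemma~\ref{lem:middle}, every point of
$[\Delta/2,b_{k-2}]$ is regular. The same argument applies after reversing
$[n]$, so every point of $[\Delta/2,n+1-\Delta/2]$ is regular.

By Lemma~\ref{lem:prop}, every ordinary $k$-set in $[\Delta+1,n-\Delta]$ is a
member. There are $\sigma_k(n-2\Delta)$ of these, so no other member lies in
that interval.

Each remaining member has its first term in $[1,\Delta]$ or its last term in
$[n-\Delta+1,n]$. Two distinct members with the same first term satisfy
either $a_s<a'_s$ for all $s\ge1$, or the reverse, because they are
consistent. So the members with a given first term are determined by the
$k-1$ sets of values taken by $a_1,\dots,a_{k-1}$. This leaves at most
$2^{(k-1)n}$ possibilities. The same holds for a given last term, and the
bound follows.
\end{proof}

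\end{document}
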